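\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\oD}{\overline D}
\newcommand{\uD}{\underline D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Big Birkhoff sums for arbitrary potentials]{Big Birkhoff sums for arbitrary potentials and growth rates in $d$-decaying Gauss like systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sets of points whose Birkhoff sums follow a prescribed superlinear rate are studied in $d$-decaying Gauss like iterated function systems. A variational formula for their Hausdorff dimension is proved for every nonnegative potential depending on the first digit and for every rate, with no distortion hypothesis. The variational problem is solved for a class of potentials containing $j^a$, $e^{(\log j)^b}$ and $e^{j^c}$ with $c\le 1$. This extends the theorems of Liao and Rams and corrects one of them.
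\end{abstract}

\maketitle

\section{Introduction}

Write $\N=\{1,2,\dots\}$, and write $x_n\sim y_n$ when $x_n/y_n\to1$. The maps $x\mapsto 1/(x+j)$, $j\in\N$, form the Gauss iterated function system, which codes an irrational $x\in(0,1)$ by its partial quotients $a_1(x),a_2(x),\dots$. The sum $S_n(x)=a_1(x)+\dots+a_n(x)$ is a basic example of a Birkhoff sum of a non-integrable potential. Its multifractal analysis asks for the Hausdorff dimension $\dim_H$ of the set on which $S_n(x)\sim\Phi(n)$, for a given function $\Phi$.

Linear $\Phi$ were treated by Iommi and Jordan \cite{IJ}. For $\Phi(n)=e^{n^\alpha}$ the dimension is $1$ if $\alpha<1/2$ (Wu and Xu \cite{WX}), and it is $1/2$ if $\alpha\ge1$ (Xu \cite{Xu}) or $1/2\le\alpha<1$ (Liao and Rams \cite{LR16}). Fang, Moreira and Zhang \cite{FMZ} obtained dimension $1$ for all increasing superlinear $\Phi$ with $\log\Phi(n)=o(\sqrt n)$. They also found step functions $\Phi$ for which the dimension solves a pressure equation and lies strictly between $1/2$ and $1$. Sums of $\log a_k(x)$ with general superlinear rates were treated by Fan, Liao, Wang and Wu \cite{FLWW13}.

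Liao and Rams \cite{LR22} posed the problem for other potentials and for the following class of systems, which goes back to Jordan and Rams \cite{JR}. It contains the Gauss system, up to a reflection.

\begin{definition}\label{def:system}
Let $d>1$. A sequence of $C^1$ maps $f_j:[0,1]\to[0,1]$, $j\in\N$, is a \emph{$d$-decaying Gauss like} iterated function system if, with $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ for a word $w=w_1\cdots w_n$,
\begin{itemize}
\item[(1)] the sets $f_j((0,1))$ are pairwise disjoint;
\item[(2)] $\bigcup_j f_j([0,1])=[0,1)$;
\item[(3)] $f_i<f_j$ on $(0,1)$ implies $i<j$;
\item[(4)] for some $m\in\N$ and $A<1$ we have $0<|f_w'|\le A$ for all $w\in\N^m$;
\item[(5)] for each $\delta>0$ there are $K_1,K_2>0$ with $K_1j^{-d-\delta}\le|f_j'|\le K_2j^{-d+\delta}$ for all $j$.
\end{itemize}
\end{definition}

Fix such a system and let $\Pi(\underline a)=\lim_n f_{a_1\cdots a_n}(1)$ for $\underline a\in\N^\N$. A \emph{potential} is any function $\varphi:\N\to[0,\infty)$. A \emph{growth rate} is a nondecreasing function $\Phi:\N\to[1,\infty)$ with $\Phi(n)/n\to\infty$. We study
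\[
E_\varphi(\Phi)=\Big\{\Pi(\underline a):\ \sum_{k\le n}\varphi(a_k)\sim\Phi(n)\Big\}.
\]
The monotonicity of $\Phi$ is no restriction, since this set is empty unless $\Phi(n)\sim\max_{k\le n}\Phi(k)$. We use the conventions $\dim_H\emptyset=\sup\emptyset=0$.

In \cite{LR22} the dimension of $E_\varphi(\Phi)$ is computed for the potentials $j^a$, $e^{(\log j)^b}$, $e^{j^c}$ and for rates of the form $e^{n^\alpha}$, $e^{\beta^n}$ or $e^{e^{\gamma^n}}$. Bounded distortion is assumed whenever the answer is $1$. The critical values of $\alpha$ are left out; they were later studied by Zhang \cite{Zh}.

Our aim is to treat all potentials, all growth rates and all systems. Put $\oD(w)=\max|f_w'|$ and $\uD(w)=\min|f_w'|$, and let
\[
P(s)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\N^n}\oD(w)^s\qquad(s>1/d)
\]
be the pressure. For a finite nonempty $J\subset\N$ and $0<s<1$ put
\[
\nu_s(J)=\min_V\frac{\#J\cdot(\#V)^s}{\#(J\cap V)},
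\]
where $V$ runs over the finite intervals of integers that meet $J$. Then $1\le\nu_s(J)\le\#J$. Also $\nu_s(J)\le(\#V)^s$ if $J\subset V$, with equality if $J=V$.

\begin{definition}\label{def:scheme}
A \emph{scheme} for $(\varphi,\Phi)$ consists of an infinite set $\cN\subset\N$ and nonempty sets $J_n\subset\N$, $n\in\cN$, such that $N_n:=\min J_n\to\infty$, $J_n\subset[N_n,2N_n]$, and
\[
\sum_{k\le n,\ k\in\cN}\varphi(j_k)\sim\Phi(n)\quad\text{for every choice of } j_k\in J_k.
\]
The scheme \emph{carries} $s\in(0,1)$ if the numbers
\begin{equation}\label{eq:F}
F_n(s)=P(s)\,\#\{k<n:k\notin\cN\}+\sum_{k<n,\ k\in\cN}\log\frac{\#J_k}{N_k^{ds}}+\log\frac{\nu_s(J_n)}{N_n^{ds}},\qquad n\in\cN,
\end{equation}
are bounded below. For $s\le1/d$ we require $\cN=\N$ and omit the first term.
\end{definition}

\begin{theorem}\label{thm:general}
For every $d$-decaying Gauss like system, every potential $\varphi$ and every growth rate $\Phi$,
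\[
\dim_HE_\varphi(\Phi)=\sup\{s:\ \text{some scheme for $(\varphi,\Phi)$ carries } s\}.
\]
\end{theorem}

Thus the dimension is exhausted by subsets in which the digits are restricted independently of one another, and it depends on the system only through $d$ and $P$. The potential need not be monotone. Whether the dimension is full does not depend on the system at all.

\begin{corollary}\label{cor:full}
We have $\dim_HE_\varphi(\Phi)=1$ if and only if there is one sequence $\underline a\in\N^\N$ with $\sum_{k\le n}\varphi(a_k)\sim\Phi(n)$ and $\sum_{k\le n}\log a_k=o(n)$.
\end{corollary}

We next evaluate the supremum, for every growth rate, in the following class of potentials.

\begin{definition}\label{def:regular}
Let $\psi:[0,\infty)\to(0,\infty)$ be nondecreasing and let $\kappa\in[0,1]$. A nondecreasing potential $\varphi$ is \emph{regular of type $(\psi,\kappa)$} if, as $j,y\to\infty$,
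\begin{itemize}
\item[(R1)] $\psi(\varphi(j))\sim\log j$ and $\psi(y\log y)\sim\psi(y)$;
\item[(R2)] $\log\#\{j:y<\varphi(j)\le qy\}=(\kappa+o(1))\psi(y)$ for every $q>1$. If $\kappa=0$, this is required only for all large $q$.
\end{itemize}
\end{definition}

The main examples are as follows, with $\psi(y)$ given for large $y$.
\[
\begin{array}{c|ccc}
\varphi(j)& j^a\ (a>0)& e^{(\log j)^b}\ (b>0)& e^{j^c}\ (0<c\le1)\\ \hline
\psi(y)& a^{-1}\log y&(\log y)^{1/b}&c^{-1}\log\log y\\
\kappa&1&1&1-c
\end{array}
\]

With $\Phi(0)=0$, put
\[
\Delta_n=\Phi(n)-\Phi(n-1),\qquad r_n=\Delta_n/\Phi(n),\qquad\omega_n(\eps)=\min\{1,r_n/\eps\}.
\]
Split $\N$ into the \emph{blocks} $T_v=\{n:2^v\le\Phi(n)<2^{v+1}\}$, $v\ge0$. For $n\in T_v$ put
\[
L_n=\#(T_v\cap[1,n]),\qquad\Psi_n=\psi(\Phi(n)),\qquad\lambda_n=\psi(\Phi(n)/L_n),\qquad\Lambda_n=\sum_{k\le n}\lambda_k.
\]
We define two numbers. The first is
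\[
s^+=\sup\{s\in(1/d,1):\Theta(s)\le P(s)\},
\]
where $\Theta(s)\in[0,\infty]$ is the monotone limit
\begin{equation}\label{eq:Theta}
\Theta(s)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\Big[(ds-\kappa)\sum_{k<n}\omega_k(\eps)\Psi_k+s(d-\kappa)\,\omega_n(\eps)\Psi_n\Big].
\end{equation}
For the second, let $0<s<1/d$ and consider the recursion
\begin{equation}\label{eq:rec}
g_{n+1}=\begin{cases}g_n+(\kappa-ds)\lambda_n&\text{if } r_n\ge\eps,\\[2pt]
\min\Big\{g_n+(1-ds)\lambda_n,\ \dfrac{1-s}{s(d-1)}\,g_n\Big\}&\text{if } r_n<\eps.\end{cases}
\end{equation}
Call $(s,\eps)$ \emph{admissible} if, for some $g_1>0$, we have $g_n\ge s(d-\kappa)\lambda_n$ whenever $r_n\ge\eps$. Put
\[
s^-=\sup\{s\in(0,1/d):(s,\eps)\text{ is admissible for all }\eps\in(0,1/2]\}.
\]

\begin{theorem}\label{thm:regular}
Suppose $\varphi$ is regular of type $(\psi,\kappa)$, and let $\Phi$ be any growth rate.\\
{\rm(I)} The set $E_\varphi(\Phi)$ is nonempty if and only if
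\begin{equation}\label{eq:nonempty}
\min_j|\varphi(j)-\Delta_n|=o(\Phi(n)).
\end{equation}
This is automatic if $\kappa>0$ or if $r_n\to0$.\\
{\rm(II)} When \eqref{eq:nonempty} holds, $\dim_HE_\varphi(\Phi)=\max\{s^+,s^-\}$.
\end{theorem}

\begin{corollary}\label{cor:explicit}
Suppose $\varphi$ is regular of type $(\psi,\kappa)$, and let $\xi=\limsup_n\lambda_{n+1}/\Lambda_n$.\\
{\rm(I)} When $\kappa=1$, we have $s^-=1/(d+(d-1)\xi)$ for every growth rate.\\
{\rm(II)} When $r_n\to0$, we have $\dim_HE_\varphi(\Phi)=1$ if $\int_1^{\Phi(n)}\psi(y)\,dy/y=o(n)$, and $\dim_HE_\varphi(\Phi)=1/d$ otherwise.\\
{\rm(III)} When $\liminf r_n>0$, we have $\lambda_n\sim\Psi_n$ and $\dim_HE_\varphi(\Phi)=\kappa/(d+(d-\kappa)\xi)$.
\end{corollary}

For the potentials of \cite{LR22} we can now locate the jump of the dimension.

\begin{theorem}\label{thm:families}
Suppose $\Phi(n+1)/\Phi(n)\to1$.\\
{\rm(I)} Let $\varphi(j)$ be $j^a$, $e^{(\log j)^b}$ or $e^{j^c}$, with $a,b>0$ and $0<c\le1$. Then $\dim_HE_\varphi(\Phi)=1$ if $\log\Phi(n)$ is, respectively,
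\[
o(n^{1/2}),\qquad o(n^{b/(b+1)}),\qquad o(n/\log n),
\]
and $\dim_HE_\varphi(\Phi)=1/d$ otherwise.\\
{\rm(II)} Let $\varphi(j)=e^{j^c}$ with $c>1$, and put $c'=c/(c-1)$. Then\\
{\rm(II-1)} $E_\varphi(\Phi)=\emptyset$ if $\liminf_n\log\Phi(n)/(\log n)^{c'}>c^{-c'}$;\\
{\rm(II-2)} $\dim_HE_\varphi(\Phi)=1$ if $\log\Phi(n)=\alpha(\log n)^{c'}$ with $0<\alpha<c^{-c'}$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:families}(I) and Corollary \ref{cor:explicit}(III) contain the results of \cite{LR22} for $j^a$, $e^{(\log j)^b}$ and $e^{j^c}$ with $c\le1$. They include the critical exponents and need no bounded distortion. For $e^{j^c}$ with $c<1$, the single jump from $1$ to $(1-c)/d$ seen in \cite{LR22} splits in two: the dimension falls to $1/d$ at $\Phi(n)=e^{n/\log n}$, and to $(1-c)/d$ at $\Phi(n)=e^n$.
\end{remark}

\begin{remark}
For $\varphi(j)=e^{j^c}$ with $c>1$ and $\Phi(n)=e^{n^\alpha}$ with $\alpha<1$, the set is empty by (II-1), whereas \cite[Theorem 1.5 (I-1)]{LR22} (arXiv numbering) states that it has dimension $1$. The proof given there prescribes digits $\varphi^{-1}(\Phi(n_k)-\Phi(n_{k-1}))$, which need not be integers.
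\end{remark}

\begin{remark}
When $\kappa<1$, the second entry of the minimum in \eqref{eq:rec} can change the answer; see Section \ref{sec:example}. For non-regular potentials and general $\Phi$ we give no formula more explicit than Theorem \ref{thm:general}.
\end{remark}

The lower bound in Theorem \ref{thm:general} builds on known constructions. The insertion of sparse large digits among bounded ones is used in \cite{WX}, and is combined with the pressure in \cite{FMZ}. For $\cN=\N$ and intervals $J_n$, the expression \eqref{eq:F} corresponds to the formula of \cite[Lemma 2.3]{LR22}, which extends \cite[Lemma 3.2]{FLWW09}. The way to avoid bounded distortion is due to Bakhtawar and Rams \cite{BR}. The main new step is the upper bound. We attach a scheme to every point of $E_\varphi(\Phi)$, and show that these uncountably many schemes can be encoded so economically that their covers can be added up.

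Section \ref{sec:lemmas} collects six technical lemmas. Theorem \ref{thm:general} and Corollary \ref{cor:full} are proved in Section \ref{sec:general}, and the other statements in Section \ref{sec:remaining}. The letter $C$ denotes positive constants which may change from line to line, and $x^+=\max\{x,0\}$.

\section{Technical lemmas}\label{sec:lemmas}

Let $I_w=f_w([0,1])$. By (1)--(3), the intervals $I_1,I_2,\dots$ are adjacent, in this order, and $\sum_{w\in\N^n}|I_w|=1$. For a word $w$ and an interval of integers $V$, the set $R(w,V)=\bigcup_{j\in V}I_{wj}$ is therefore an interval, and
\begin{equation}\label{eq:run}
\uD(w)\sum_{j\in V}\uD(j)\le|R(w,V)|\le\oD(w)\sum_{j\in V}\oD(j).
\end{equation}
The function $\oD$ is submultiplicative and $\uD$ is supermultiplicative. By (4) and (5), $\oD(w)\le C\theta^{|w|}$, where $|w|$ is the length of $w$ and $\theta=A^{1/m}<1$.

The first three lemmas serve for Theorem \ref{thm:general}. The first is essentially contained in \cite[Section 2]{BR}; we include the short proof.

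\begin{lemma}\label{lem:pressure}
On $(1/d,\infty)$ the function $P$ is finite, continuous and strictly decreasing, and $P(1)=0$. If $1/d<t<s$, there are $p,M\in\N$ with
\[
\sum_{w\in\{1,\dots,M\}^p}\uD(w)^t\ge e^{pP(s)}.
\]
\end{lemma}

\begin{proof}
Let $\eta>0$ and $w\in\N^n$. The number $\log(\oD(w)/\uD(w))$ is at most the sum over $k$ of the oscillations of $\log|f'_{w_k}|$ on $I_{w_{k+1}\cdots w_n}$. By (5), the $k$-th oscillation is at most $\eta\log w_k$ once $w_k$ is large. For the finitely many other digits it is bounded, and by uniform continuity it is at most $\eta$ once $n-k$ is large. Hence
\[
\log(\oD(w)/\uD(w))\le C_\eta+\eta\Big(n+\sum_k\log w_k\Big).
\]
Since $\oD(w)\le C\theta^n$ and $\oD(w)\le\prod_k(C/w_k)$, the last bracket is at most $C'-C''\log\oD(w)$, with constants independent of $\eta$. So for every $\eta>0$ there is $c_\eta>0$ with
\begin{equation}\label{eq:dist}
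\uD(w)\ge c_\eta\oD(w)^{1+\eta}\quad\text{for all } w.
\end{equation}

The limit $P$ exists by submultiplicativity and is finite by (5). It is convex, hence continuous, and $P(s)\le P(t)+(s-t)\log\theta$ for $t<s$. From $c_\eta\oD(w)^{1+\eta}\le|I_w|\le\oD(w)$ we get $P(1+\eta)\le0\le P(1)$, so $P(1)=0$.

Finally, take $t<t'<s$. By \eqref{eq:dist}, $\sum_{w\in\N^p}\uD(w)^t\ge C^{-1}e^{pP(t')}>e^{pP(s)}$ for large $p$. It remains to truncate the sum.
\end{proof}

The second lemma handles the possibly irregular level sets of $\varphi$. It uses the removal of heavy intervals, a familiar device in the theory of the non-concentrated sets of Katz and Tao; see for instance \cite[Section 2]{Or}.

\begin{lemma}\label{lem:split}
Let $0<s<1$ and $Q=[2^u,2^{u+1})\cap\N$. Every subset of $Q$ can be partitioned into at most $u+1$ sets $J$, each of which is covered by intervals $V\subset Q$ with $\sum_V(\#V)^s\le2\nu_s(J)$.
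\end{lemma}

\begin{proof}
We proceed in stages $l=u,u-1,\dots,0$. At stage $l$, as long as some nonempty interval $V\subset Q$ contains at least $2^l(\#V)^s$ unassigned points of the given set, assign those points to $J^l$. Stage $0$ leaves no point unassigned.

When stage $l$ begins, every $V$ contains fewer than $2^{l+1}(\#V)^s$ unassigned points. Thus $\nu_s(J^l)\ge2^{-l-1}\#J^l$ if $J^l\ne\emptyset$. The intervals used at stage $l$ cover $J^l$ and satisfy $\sum_V(\#V)^s\le2^{-l}\#J^l$.
\end{proof}

The third lemma provides a small family of scales against which the values $\varphi(a_k)$ can be measured.

\begin{lemma}\label{lem:scales}
Let $K\ge1$. There is a family $\mathcal R$ of positive sequences, having only $e^{o(n)}$ different initial segments of length $n$, with the following property. If $y_k\ge0$ and $\sum_{k\le n}y_k\le K\Phi(n)$ for all $n$, then some $\rho\in\mathcal R$ satisfies
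\[
\sum_{k\le n}\rho_k\le12K\Phi(n)\quad\text{and}\quad\sum_{k\le n}y_k/\rho_k\le2n\quad\text{for all } n.
\]
\end{lemma}

\begin{proof}
List the nonempty sets $T_v\cap[2^l,2^{l+1})$, $l\ge0$, from left to right as $T_{v,1},T_{v,2},\dots$. Let $\mathcal R$ consist of the sequences which on each $T_{v,i}$ equal $Y_{v,i}/\#T_{v,i}$, where $Y_{v,i}$ is one of the $i$ numbers
\[
K2^{v+1},\ K2^{v},\ \dots,\ K2^{v+2-i}.
\]
A piece with $i\ge2$ starts at one of the points $2,4,8,\dots$. So at most $\log_2n$ such pieces meet $[1,n]$, and they have $i\le1+\log_2n$. This leaves at most $(1+\log_2n)^{\log_2n}=e^{o(n)}$ initial segments.

Given $(y_k)$, choose the smallest allowed $Y_{v,i}$ which is at least $\sum_{k\in T_{v,i}}y_k$. Then $Y_{v,i}\le2\sum_{k\in T_{v,i}}y_k+K2^{v+2-i}$. For $n\in T_v$, summing over all pieces of $T_0,\dots,T_v$ gives
\[
\sum_{k\le n}\rho_k\le K2^{v+2}+K2^{v+3}\le12K\Phi(n).
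\]
Moreover $\sum_{k\in T_{v,i}}y_k/\rho_k\le\#T_{v,i}$, and the pieces which meet $[1,n]$ lie in $[1,2n]$.
\end{proof}

In the remaining three lemmas $\varphi$ is regular of type $(\psi,\kappa)$. By (R1), both $\varphi$ and $\psi$ tend to infinity, and $\psi(y(\log y)^k)\sim\psi(y)$ for every integer $k$. Iterating $\psi(2y)\sim\psi(y)$ gives Potter's bound: for each $\eta\in(0,1)$,
\begin{equation}\label{eq:potter}
\psi(\tau y)\le(1+\eta)\tau^\eta\psi(y)\quad\text{for all }\tau\ge1\text{ and } y\ge y_\eta.
\end{equation}
Since $\Phi(n)/n\to\infty$, we have $2^v/\#T_v\to\infty$ along the nonempty blocks, and $\Psi_n\ge\lambda_n\to\infty$. Also, as $v\to\infty$, uniformly for $k\in T_v$,
\begin{equation}\label{eq:early}
\Psi_k\sim\psi(2^v),\qquad\text{and}\qquad\lambda_k\sim\psi(2^v)\ \text{ if } L_k\le v^2.
\end{equation}

\begin{lemma}\label{lem:lambda}
{\rm(a)} If $0\le\omega_k\le1$ and $\sum_{k\in T_v}\omega_k=O(v)$, then $\sum_{k\le n}\omega_k(\Psi_k-\lambda_k)=o(\Lambda_n)$.\\
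{\rm(b)} If $y_k\ge0$ and $\sum_{k\le n}y_k=O(\Phi(n))$, then $\sum_{k\le n}(\psi(y_k)-\lambda_k)^+=o(\Lambda_n)$.\\
{\rm(c)} Fix $K\in\N$. For each large $n$ with $\Lambda_n\le K\lambda_n$ there is $k\in[n-K,n]$ with $r_k\ge1/2$ and $\lambda_k=(1+o(1))\lambda_n$.
\end{lemma}

\begin{proof}
For (a) and (b) it suffices to show that a nonempty set $T=T_v\cap[1,n]$ contributes $o(\sum_{k\in T}\lambda_k)$ as $v\to\infty$, uniformly in $n$.

(a) If $\#T\le v^2$, this follows from \eqref{eq:early}. Otherwise $\sum_T\lambda_k\ge(1-o(1))v^2\psi(2^v)$, while $\sum_T\omega_k\Psi_k=O(v\psi(2^v))$.

(b) Put $y=2^v/\#T$, so that $y\to\infty$ and $\lambda_k\ge\psi(y)$ on $T$. By \eqref{eq:potter}, we have $\psi(y_k)\le(1+\eta)(1+\eta y_k/y)\psi(y)$ for large $v$. As $\sum_Ty_k/y\le C\,\#T$, the contribution is at most $C\eta\,\#T\,\psi(y)\le C\eta\sum_T\lambda_k$, and $\eta$ is arbitrary.

(c) Let $k$ be the last index in $[n-K,n]$ with $r_k\ge1/2$, or $k=n-K$ if there is none. For $k\le i\le n$ we have $\Phi(n)\le2^K\Phi(i)$, so $\Psi_i\sim\Psi_n$. If such an $i\in T_v$ had $L_i>v^2$, then \eqref{eq:early} would give $\Lambda_n\ge(1-o(1))v^2\Psi_n>K\lambda_n$. Hence $\lambda_i\sim\Psi_n\sim\lambda_n$ for all these $i$. Now $\Lambda_n\le K\lambda_n$ excludes $k=n-K$, so $r_k\ge1/2$.
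\end{proof}

The next lemma turns the recursion \eqref{eq:rec} into linear inequalities. For $\cB\subset\N$ and a sequence $\ell=(\ell_k)$ put
\[
H_n(s,\cB,\ell)=\sum_{k<n}(\kappa_k-ds)\ell_k-s(d-\kappa_n)\ell_n,\qquad\kappa_k=\begin{cases}\kappa&\text{if } k\in\cB,\\1&\text{if } k\notin\cB.\end{cases}
\]
Call $\ell$ a \emph{$\cB$-profile} if $0\le\ell_k\le\lambda_k$ for all $k$, and $\ell_k=\lambda_k$ for $k\in\cB$. Let $\cB_\eps=\{n:r_n\ge\eps\}$.

\begin{lemma}\label{lem:profile}
{\rm(a)} Let $0<s<1/d$. The pair $(s,\eps)$ is admissible if and only if $H_n(s,\cB_\eps,\ell)$ is bounded below for some $\cB_\eps$-profile $\ell$.\\
{\rm(b)} Let $0<t<s\le1/d$. There is $\sigma>0$ such that the following holds for every $\eps\le1/2$. If $H_n(s,\cB_\eps,\ell)\ge-o(\Lambda_n)$ for a $\cB_\eps$-profile $\ell$, then some $\cB_\eps$-profile $\ell'\ge\sigma\lambda$ satisfies $H_n(t,\cB_\eps,\ell')\ge\sigma\Lambda_n$ for all large $n$.
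\end{lemma}

\begin{proof}
We omit $\cB_\eps$ from the notation.

(a) Let $(g_n)$ witness admissibility. By induction $g_n\ge0$, because $g_{n+1}\ge\kappa(1-s)\lambda_n$ for $n\in\cB_\eps$. Put $\ell_n=\lambda_n$ on $\cB_\eps$, and $\ell_n=\min\{\lambda_n,g_n/(s(d-1))\}$ elsewhere. Then $g_{n+1}=g_n+(\kappa_n-ds)\ell_n$ and $g_n\ge s(d-\kappa_n)\ell_n$ for all $n$. Thus $H_n(s,\ell)\ge-g_1$.

Conversely, let $H_n(s,\ell)\ge-g_1$ with $g_1>0$, and put $g_n'=g_1+\sum_{k<n}(\kappa_k-ds)\ell_k$. Then $g_n'\ge s(d-\kappa_n)\ell_n$. So $g'_{n+1}$ is at most the right side of \eqref{eq:rec} evaluated at $g'_n$. That side is increasing in $g_n$, whence $g_n\ge g_n'$ for all $n$, and $(s,\eps)$ is admissible.

(b) Let $\tau=(s-t)(d-1)$ and take an integer $K\ge4/\tau$. Put $\ell'_k=\max\{\ell_k,\lambda_k/K\}$ and $S'_n=\sum_{k\le n}\ell_k'\ge\Lambda_n/K$. For large $n$ we have $S'_n\ge\lambda_n/2$. This is clear if $\Lambda_n>K\lambda_n$, and otherwise it follows from Lemma \ref{lem:lambda}(c), since $\cB_{1/2}\subset\cB_\eps$. As $1-ds\ge0$ and $s(d-1)<1$,
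\[
H_n(t,\ell')\ge H_n(s,\ell')+\tau S'_n\ge H_n(s,\ell)-\frac{\lambda_n}K+\tau S'_n\ge H_n(s,\ell)+\frac{2\Lambda_n}{K^2}.
\]
So $\sigma=K^{-2}$ works.
\end{proof}

The last lemma constructs the digits which make the sum follow $\Phi$. The \emph{upper half} of a finite interval of integers $V$ is $\{j\in V:2j\ge\max V\}$; it contains at least half of $V$. We say that $\eps_v\downarrow0$ \emph{slowly enough} if $\eps_v\ge\eps_v^0$ for large $v$, where $(\eps_v^0)$ is a suitable fixed sequence tending to $0$.

\begin{lemma}\label{lem:construct}
Assume \eqref{eq:nonempty}, and let $\eps_v\downarrow0$ slowly enough. Put $\cB=\bigcup_v(T_v\cap\cB_{\eps_v})$, and $\omega_k^*=\omega_k(\eps_v)$ for $k\in T_v$. There are a set $\cX$ disjoint from $\cB$ and a scheme with $\cN=\cB\cup\cX$, made of intervals $J_n$, such that
\begin{gather*}
\log N_n\sim\Psi_n\quad(n\in\cN),\qquad\log\#J_n\ge(\kappa-o(1))\Psi_n\quad(n\in\cB),\\
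\sum_{k\le n,\ k\in\cX}\Psi_k=o\Big(\sum_{k\le n}\omega_k^*\Psi_k\Big).
\end{gather*}
\end{lemma}

\begin{proof}
Fix $\eps>0$. For large $v$, every $n\in T_v\cap\cB_\eps$ satisfies
\begin{equation}\label{eq:window}
\#\{j:|\varphi(j)-\Delta_n|\le\eps^22^v\}\ge e^{(\kappa-\eps)\Psi_n}.
\end{equation}
This follows from \eqref{eq:nonempty} if $\kappa=0$, and from (R2) with $y=\Delta_n$, $q=1+\eps^2/2$ if $\kappa>0$. The property persists when $\eps$ increases. We may therefore assume that it holds with $\eps=\eps_v$, and that $1/v\le\eps_v\le1/4$, for all large $v$. In the finitely many other blocks we take no points of $\cX$ and let $J_n=\{1\}$ on $\cB$.

For $n\in T_v\cap\cB$, let $J_n$ be the upper half of the interval in \eqref{eq:window}, with $\eps=\eps_v$. Next, by (R2) with a fixed large $q$, there is $j_v$ such that $z_v=\varphi(j_v)$ satisfies
\[
\sqrt{\eps_v}\,2^v<z_v\le q\sqrt{\eps_v}\,2^v.
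\]
For $k\in T_v\setminus\cB$ we have $\Delta_k\le z_v$. Add up these $\Delta_k$ from left to right. Whenever the running total reaches or passes a new positive multiple of $z_v$, put the current index $k$ in $\cX$ and let $J_k=\{j_v\}$.

We have $\sum_{k\in T_v}r_k\le2$, so $\#(T_v\cap\cB)\le2/\eps_v$. On each initial part of $T_v$, the sum of the chosen values of $\varphi$ therefore differs from the sum of the $\Delta_k$ by at most $2\eps_v2^v+z_v=o(2^v)$. Summing over $v$ gives the asymptotics required of a scheme. All values of $\varphi$ used in $T_v$ lie in $[2^v/(2v),C2^v]$, so $\log N_n\sim\Psi_n$ by (R1). Finally,
\[
\#(\cX\cap T_v\cap[1,n])\le\frac1{z_v}\sum_{k\in T_v\setminus\cB,\ k\le n}\Delta_k\le2\sqrt{\eps_v}\sum_{k\in T_v,\ k\le n}\omega_k^*.
\]
Since $\Phi\to\infty$ forces $\sum r_k=\infty$, the series $\sum\omega_k^*\Psi_k$ diverges, and the last assertion follows.
\end{proof}

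\section{Proofs of Theorem \ref{thm:general} and Corollary \ref{cor:full}}\label{sec:general}

For a scheme and any $n\in\N$, let $G_n(s)$ be the right side of \eqref{eq:F} without its last term. We have $G_{n+1}(s)\ge F_n(s)$ for $n\in\cN$, and $G_{n+1}(s)\ge G_n(s)$ for $n\notin\cN$, because $P>0$ on $(1/d,1)$. Hence $G_n(s)$ is bounded below if the scheme carries $s$. If moreover $s>1/d$, then $\#J_k\le2N_k$ gives
\begin{equation}\label{eq:linear}
\limsup_{n\to\infty}\frac1n\sum_{k\le n,\ k\in\cN}\log N_k\le\frac{P(s)}{ds-1}.
\end{equation}
Since $\Phi(n)/n\to\infty$, we can fix integers $1\le M_k\le k$ which tend to infinity so slowly that
\begin{equation}\label{eq:M}
\sum_{k\le n}\max_{j\le2M_k}\varphi(j)=o(\Phi(n)).
\end{equation}

\subsection{Proof of Theorem \ref{thm:general}, lower bound}

Let a scheme carry $s$. Take $0<t<s$, with $t>1/d$ if $s>1/d$. We show that $\dim_HE_\varphi(\Phi)\ge t$.

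Define a probability measure $\mu$ on $\N^\N$ by the following independent choices. For $n\in\cN$, the digit $a_n$ is uniform on $J_n$. If $\cN\neq\N$, take $p,M$ from Lemma \ref{lem:pressure}. Cut each maximal interval of $\N\setminus\cN$ into segments of length $p$ and fewer than $p$ leftover positions. Leftover positions receive the digit $1$. Each segment receives a word $w\in\{1,\dots,M\}^p$ with probability proportional to $\uD(w)^t$. The positions outside $\cN$ add only $O(n)$ to the Birkhoff sum, so $\Pi$ maps the support of $\mu$ into $E_\varphi(\Phi)$.

If a word $w$ does not end in the middle of a segment, then its cylinder satisfies
\begin{equation}\label{eq:cyl}
\mu[w]\le C\,\uD(w)^te^{-G_{|w|+1}(s)}.
\end{equation}
Indeed, a word $w'$ on a segment has probability at most $\uD(w')^te^{-pP(s)}$. A leftover digit has probability $1\le C_0\uD(1)^te^{-P(s)}$, for some $C_0\ge1$. For large $k\in\cN$, condition (5) and $t<s$ show that a digit $j\in J_k$ has probability
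\[
\frac1{\#J_k}\le C_0^{-p}\,\uD(j)^t\,\frac{N_k^{ds}}{\#J_k}.
\]
The factor $C_0^{-p}$ (taken to be $1$ if $\cN=\N$) pays for the leftover positions just before $k$. Multiplying these bounds gives \eqref{eq:cyl}.

We claim that for every word $w$ and every interval of integers $V$,
\begin{equation}\label{eq:frostman}
\sum_{j\in V}\mu[wj]\le C\,|R(w,V)|^t.
\end{equation}
Assume that the left side is positive, and put $n=|w|+1$. If $n\in\cN$, we may assume $V\subset[N_n,2N_n]$. By \eqref{eq:cyl} and the definition of $\nu_s$, the left side is at most
\[
\mu[w]\frac{(\#V)^s}{\nu_s(J_n)}\le Ce^{-F_n(s)}\uD(w)^t\big(\#V\cdot N_n^{-d}\big)^s\le C\,\uD(w)^t\big(\#V\cdot N_n^{-d}\big)^tN_n^{-(d-1)(s-t)}.
\]
Now \eqref{eq:frostman} follows from \eqref{eq:run} and (5) with $\delta=(d-1)(s-t)/t$.

If $n\notin\cN$, let $w'$ be the longest prefix of $w$ which does not end in the middle of a segment. The left side is at most $\mu[w']\le C\uD(w')^t$. The interval $R(w,V)$ contains some $I_{w'w''}$, where $|w''|\le p$ and the digits of $w''$ are at most $M$. So $|R(w,V)|\ge\uD(w')/C$, and \eqref{eq:frostman} holds again.

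Let $U$ be an open interval with $|U|<1$. If $\Pi(\underline a)\in U$, consider the least $n\ge1$ with $I_{a_1\cdots a_n}\subset U$, and put $w=a_1\cdots a_{n-1}$. Then $I_w$ meets $U$ and is not contained in it. For each $n$ there are at most two such words $w$, and for each of them $\{j:I_{wj}\subset U\}$ is an interval. Thus \eqref{eq:frostman} gives
\[
\mu(\Pi^{-1}U)\le C\sum_{n\ge1}\min\{|U|,\theta^n\}^t\le C|U|^t\big(1+\log(1/|U|)\big).
\]
The mass distribution principle \cite[Principle 4.2]{Fa} yields $\dim_HE_\varphi(\Phi)\ge t$.

\subsection{Proof of Theorem \ref{thm:general}, upper bound}

Let $s^*$ be the supremum in the theorem. We may assume $s^*<1$. Take $s^*<s<t<1$ with $1/d\notin[s,t]$; such $t$ can be chosen arbitrarily close to $s^*$. For $K\in\N$, let $\Sigma_K$ be the set of $\underline a$ such that $\sum_{k\le n}\varphi(a_k)\sim\Phi(n)$ and $\sum_{k\le n}\varphi(a_k)\le K\Phi(n)$ for all $n$. As $E_\varphi(\Phi)=\bigcup_K\Pi(\Sigma_K)$, it suffices to prove $\mathcal H^t(\Pi(\Sigma_K))=0$. For each $u$ and each subset of $[2^u,2^{u+1})\cap\N$, fix a partition as in Lemma \ref{lem:split}.

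\smallskip
\textbf{Step 1: a scheme for each point.} Let $\underline a\in\Sigma_K$, and take $\rho\in\mathcal R$ from Lemma \ref{lem:scales} for $y_k=\varphi(a_k)$. Call $k$ \emph{small} if $a_k\le M_k$, and \emph{large} otherwise. For a large position $k$ put
\[
u_k=\lfloor\log_2a_k\rfloor\ge1,\qquad i_k=\lfloor u_k\varphi(a_k)/\rho_k\rfloor.
\]
Let $J_k$ be the part containing $a_k$ in the fixed partition of
\[
\big\{j\in[2^{u_k},2^{u_k+1})\cap\N:\ \lfloor u_k\varphi(j)/\rho_k\rfloor=i_k\big\}.
\]
If $s>1/d$, let $\cN$ be the set of large positions. If $s<1/d$, let $\cN=\N$ and put $J_k=\{M_k,\dots,2M_k-1\}$ at small positions.

At a large position, $\varphi$ oscillates by at most $\rho_k/u_k$ on $J_k$. Since $u_k\to\infty$, these oscillations add up to $o(\Phi(n))$ over $k\le n$. Together with \eqref{eq:M}, this shows that we have defined a scheme. It does not carry $s$, so $F_n(s)\le0$ for infinitely many $n\in\cN$.

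The \emph{$n$-code} of $\underline a$ records $\rho_1,\dots,\rho_n$, the set of large positions $k\le n$, and the triples $(u_k,i_k,J_k)$ at those positions. It determines whether $n\in\cN$, and in that case it determines $F_n(s)$. By Lemma \ref{lem:scales}, every code which occurs satisfies
\begin{equation}\label{eq:code}
\sum_{k\le n\text{ large}}i_k/u_k\le2n.
\end{equation}

\textbf{Step 2: a cover for each code.} As $d>1$, we can fix $\delta>0$ with
\[
\gamma:=(d-\delta)t-ds-(t-s)>0.
\]
We claim that there are $\eta,C>0$ with the following property. If an $n$-code has $n\in\cN$ and $F_n(s)\le0$, then the points with this code are covered by intervals $R$ such that
\begin{equation}\label{eq:cover}
\sum_R|R|^t\le Cn\prod_{k\le n\text{ small}}e^{-4\eta}\prod_{k\le n\text{ large}}C2^{-\gamma u_k}.
\end{equation}

Let $w$ run over the words of length $n-1$ with $w_k\in J_k$ at large positions and $w_k\le M_k$ at small ones. If the position $n$ is large, we use the intervals $R(w,V)$, where $V$ runs over the cover of $J_n$ from Lemma \ref{lem:split}. If it is small, we use the intervals $I_w$. We bound $\sum|R|^t$ factor by factor, using \eqref{eq:run} and submultiplicativity. A large position $k<n$ contributes
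\[
\sum_{j\in J_k}\oD(j)^t\le C2^{-\gamma u_k}\frac{\#J_k}{N_k^{ds}}.
\]
If the position $n$ is large, it contributes
\[
\sum_V\Big(\sum_{j\in V}\oD(j)\Big)^t\le C2^{-u_n(d-\delta)t}\,2^{u_n(t-s)}\sum_V(\#V)^s\le C2^{-\gamma u_n}\frac{\nu_s(J_n)}{N_n^{ds}}.
\]

Suppose $s>1/d$, and choose $\eta>0$ with $P(t)<P(s)-4\eta$. A maximal string of $p$ small positions contributes at most $\sum_{w\in\N^p}\oD(w)^t\le Ce^{p(P(s)-4\eta)}$. Each such string is followed by a large position, to which we charge the constant $C$.

Suppose $s<1/d$, so that $t<1/d$, and take $\eta=1$. A small position $k<n$ contributes
\[
\sum_{j\le M_k}\oD(j)^t\le CM_k^{1-(d-\delta)t}\le CM_k^{-\gamma}\frac{\#J_k}{N_k^{ds}},
\]
and $CM_k^{-\gamma}\le e^{-4}$ for all but finitely many $k$. If the position $n$ is small, it contributes $1\le n\,\nu_s(J_n)N_n^{-ds}$, because $N_n=M_n\le n$.

In both cases the product is at most $e^{F_n(s)}$ times the right side of \eqref{eq:cover}. This proves the claim.

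\smallskip
\textbf{Step 3: summation over codes.} By \eqref{eq:code}, we may multiply the right side of \eqref{eq:cover} by $e^{2\eta n}\prod_{k\le n\text{ large}}e^{-\eta i_k/u_k}\ge1$. There are $e^{o(n)}$ choices of $\rho_1,\dots,\rho_n$. Given $\rho_k$, $u_k$ and $i_k$, there are at most $u_k+1$ choices of $J_k$. Also $\sum_{i\ge0}e^{-\eta i/u}\le1+u/\eta$. Hence the covers of all the $n$-codes considered in Step 2 together satisfy
\[
\sum_R|R|^t\le e^{2\eta n+o(n)}\prod_{k\le n}\Big(e^{-4\eta}+C\sum_{u\ge1:\ 2^{u+1}>M_k}2^{-\gamma u}(u+1)(1+u/\eta)\Big).
\]
The inner sum tends to $0$ as $k\to\infty$, so the right side is $e^{-2\eta n+o(n)}$. This is summable in $n$. By Step 1, each point of $\Pi(\Sigma_K)$ is covered for infinitely many $n$. Therefore $\mathcal H^t(\Pi(\Sigma_K))=0$. \qed

\subsection{Proof of Corollary \ref{cor:full}}

Given such a sequence $\underline a$, put $\cN=\{k:a_k>M_k\}$ and $J_k=\{a_k\}$. This is a scheme by \eqref{eq:M}, and $\cN$ has density zero. So $F_n(s)=nP(s)-o(n)$, and the scheme carries every $s\in(1/d,1)$.

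Conversely, let the dimension be $1$. Take schemes carrying values of $s$ close to $1$, and use the digits $N_k$ on $\cN$ and $1$ elsewhere. By \eqref{eq:linear} and Lemma \ref{lem:pressure}, we obtain for each $i\in\N$ a sequence $\underline a^i$ and an integer $n_i$ with
\[
\sum_{k\le n}\log a^i_k\le\frac ni,\qquad\Big|\sum_{k\le n}\varphi(a_k^i)-\Phi(n)\Big|\le\frac{\Phi(n)}i\qquad(n\ge n_i).
\]
We may assume $n_{i+1}\ge2n_i$ and $\Phi(n_{i+1})\ge2\Phi(n_i)$. Let $\underline a$ agree with $\underline a^i$ on $(n_i,n_{i+1}]$. For $n_i<n\le n_{i+1}$, the range $(n_i,n]$ contributes at most $n/i$ to $\sum\log a_k$, and at most $2\Phi(n)/i$ in absolute value to $\sum(\varphi(a_k)-\Delta_k)$. By the geometric growth of $n_i$ and $\Phi(n_i)$, the totals up to $n$ are $o(n)$ and $o(\Phi(n))$. \qed

\section{Remaining proofs}\label{sec:remaining}

\subsection{Proof of Theorem \ref{thm:regular}, part I}

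If $\sum_{k\le n}\varphi(a_k)\sim\Phi(n)$, then $\varphi(a_n)=\Delta_n+o(\Phi(n))$, which gives \eqref{eq:nonempty}. Conversely, under \eqref{eq:nonempty}, Lemma \ref{lem:construct} provides a scheme. Filling the other positions with the digit $1$ gives a point of $E_\varphi(\Phi)$.

Let $\eta>0$. If $r_n<\eta$, the minimum in \eqref{eq:nonempty} is at most $\eta\Phi(n)+\varphi(1)$. If $r_n\ge\eta$, $\kappa>0$ and $n$ is large, it is at most $\eta\Phi(n)$, by (R2) with $q=1+\eta$. This proves the last sentence of (I).

\subsection{Theorem \ref{thm:regular}, part II, upper bound}

Let a scheme carry $s$. By Theorem \ref{thm:general}, it suffices to show $s\le\max\{s^+,s^-\}$. Put $y_k=\varphi(N_k)$ and $h_k=\log N_k$ for $k\in\cN$, and $y_k=h_k=0$ otherwise. Then $\sum_{k\le n}y_k\sim\Phi(n)$, and $h_k\sim\psi(y_k)$ along $\cN$. In particular $y_k=\Delta_k+o(\Phi(k))$, and the same holds with $\max J_k$ in place of $N_k$.

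Fix $\eta>0$. It follows that all large $k\in\cB_\eta$ lie in $\cN$, and that $J_k$ lies in the interval $\{j:\Delta_k/2<\varphi(j)\le2\Delta_k\}$. By (R1) and (R2), along $\cB_\eta$ we have $h_k\sim\Psi_k$ and
\begin{equation}\label{eq:jump}
\log\frac{\#J_k}{N_k^{ds}}\le(\kappa-ds+o(1))h_k,\qquad\log\frac{\nu_s(J_k)}{N_k^{ds}}\le(-s(d-\kappa)+o(1))h_k.
\end{equation}
Along all of $\cN$ these two inequalities hold with $1$ in place of $\kappa$, since $J_k\subset[N_k,2N_k]$.

\smallskip
\textbf{The case $s\le1/d$.} Fix $\eps\le1/2$. Lemma \ref{lem:lambda}(b) gives $\sum_{k\le n}(h_k-\lambda_k)^+=o(\Lambda_n)$. So \eqref{eq:jump}, with $\eta=\eps$, yields $F_n(s)\le H_n(s,\cB_\eps,h)+o(\Lambda_n)$.

Let $\ell$ be the $\cB_\eps$-profile with $\ell_k=\min\{h_k,\lambda_k\}$ off $\cB_\eps$. Since $h_k\ge(1-o(1))\lambda_k$ on $\cB_\eps$, we have $\sum_{k\le n}|h_k-\ell_k|=o(\Lambda_n)$. Hence $H_n(s,\cB_\eps,\ell)\ge-o(\Lambda_n)$. By Lemma \ref{lem:profile}, $(t,\eps)$ is admissible for every $t\in(0,s)$. Thus $s\le s^-$.

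\smallskip
\textbf{The case $s>1/d$.} Now $\sum_{k\le n}h_k\le Cn$ by \eqref{eq:linear}. Fix $\eta\le1/4$. Use \eqref{eq:jump} together with the lower bound on $F_n(s)$ if $n\in\cB_\eta$, and with the lower bound on $G_n(s)$ otherwise. The summands with $k\in\cN\setminus\cB_\eta$ are eventually negative, so
\begin{equation}\label{eq:big}
(ds-\kappa)\sum_{k<n,\ k\in\cB_\eta}\Psi_k+s(d-\kappa)\Psi_n\mathbf 1_{\cB_\eta}(n)\le(P(s)+o(1))n.
\end{equation}
We will show that, with $C$ independent of $\eta$,
\begin{equation}\label{eq:small}
\sum_{k\le n,\ k\notin\cB_\eta}r_k\Psi_k\le(C\sqrt\eta+o(1))n.
\end{equation}
Then the upper limit in \eqref{eq:Theta} is at most $P(s)+C\sqrt\eta/\eps$. Letting $\eta\to0$ and then $\eps\to0$ gives $\Theta(s)\le P(s)$, so $s\le s^+$.

To prove \eqref{eq:small}, note that \eqref{eq:potter} with exponent $1/2$ gives, for all large $k$,
\begin{equation}\label{eq:sqrt}
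h_k\ge\tfrac12(y_k/Y)^{1/2}\psi(Y)\quad\text{whenever } Y\ge y_k,\ Y>0.
\end{equation}
Let $U=(T_v\cap[1,n])\setminus\cB_\eta$ with $v$ large. This set is a union of at most $1+2/\eta$ intervals, so $\sum_U\Delta_k=\sum_Uy_k+o(2^v)$. On $U$ we have $y_k\le4\eta2^v$. By \eqref{eq:sqrt} with $Y=2^v$,
\begin{equation}\label{eq:oneblock}
\sum_{k\in U}r_k\Psi_k\le2\psi(2^v)2^{-v}\sum_{k\in U}\Delta_k\le8\sqrt\eta\sum_{k\in U}h_k+o(\psi(2^v)).
\end{equation}

Let $k_1<k_2<\cdots$ be the first elements of the nonempty blocks. Then $\Phi(k_i)\ge2\Phi(k_{i-2})$. For large $i$, the numbers $y_k$ with $k_{i-2}<k\le k_i$ therefore add up to at least $\Phi(k_i)/3$, and each is at most $2\Phi(k_i)$. By \eqref{eq:sqrt} with $Y=2\Phi(k_i)$, the corresponding $h_k$ add up to at least $\Psi_{k_i}/12$. Hence $\sum_{k_i\le n}\Psi_{k_i}=O(n)$. So the error terms in \eqref{eq:oneblock}, summed over the blocks which meet $[1,n]$, give $o(n)$. This proves \eqref{eq:small}.

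\subsection{Theorem \ref{thm:regular}, part II, lower bound}

\textbf{The bound $s^+$.} Let $1/d<t<s<1$ with $\Theta(s)\le P(s)$. If $\eps_v\downarrow0$ slowly enough, the square bracket in \eqref{eq:Theta}, taken with $\eps=\eps_v$ for $n\in T_v$, is at most $(P(s)+o(1))n$. Apply Lemma \ref{lem:construct} with such a sequence.

For $k\le n\in T_v$ we have $\mathbf 1_\cB(k)\le\omega_k^*\le\omega_k(\eps_v)$. Hence $\sum_{k\le n}\omega_k^*\Psi_k=O(n)$. It follows that $\sum_{k\le n,\,k\in\cX}\Psi_k=o(n)$ and that $\cN$ has density zero. Since the $J_k$ are intervals,
\begin{align*}
F_n(t)&\ge nP(t)-(dt-\kappa)\sum_{k<n,\ k\in\cB}\Psi_k-t(d-\kappa)\Psi_n\mathbf 1_\cB(n)-o(n)\\
&\ge(P(t)-P(s)-o(1))n.
\end{align*}
So the scheme carries $t$, and $\dim_HE_\varphi(\Phi)\ge s^+$.

\smallskip
\textbf{The bound $s^-$.} Let $0<t<s<1/d$, with $(s,\eps)$ admissible for all $\eps\le1/2$. Write $\cB^i=\cB_{2^{-i}}$ for $i\ge1$. Lemma \ref{lem:profile} gives $\sigma>0$, independent of $i$, and $\cB^i$-profiles $\ell^i\ge\sigma\lambda$ with $H_n(t,\cB^i,\ell^i)\ge\sigma\Lambda_n$ for large $n$. We first merge these into one profile.

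Take an integer $K\ge6/\sigma$, and list the pairs
\[
\Big(\cB^i,\ \big(1-\tfrac jK\big)\ell^i+\tfrac jK\ell^{i+1}\Big),\qquad i\ge1,\quad0\le j\le K,
\]
in the lexicographic order of $(i,j)$. The sequence $\ell^{i+1}$ is also a $\cB^i$-profile. Moreover $H_n$ is linear in $\ell$ and does not decrease when $\cB$ shrinks. So every pair in the list satisfies $H_n(t,\cdot,\cdot)\ge\sigma\Lambda_n$ for large $n$. Each term $(\kappa_k-dt)\ell_k$ has absolute value at most $\lambda_k$, and it increases by at most $\lambda_k/K$ from one pair to the next.

Choose $1=n_1<n_2<\cdots$ among the first elements of blocks, so that for $p\ge2$ the $p$-th pair satisfies its inequality for $n\ge n_p$, and $\Lambda_{n_{p-1}}\le\Lambda_{n_p}/K$. Define $(\cB,\ell)$ by using the $p$-th pair on $[n_p,n_{p+1})$. Then $\ell\ge\sigma\lambda$ is a $\cB$-profile, and for $n_p\le n<n_{p+1}$ with $p\ge2$,
\begin{equation}\label{eq:merged}
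H_n(t,\cB,\ell)\ge\sigma\Lambda_n-\Lambda_{n_p}/K-2\Lambda_{n_{p-1}}\ge\sigma\Lambda_n/2.
\end{equation}

The set $\cB$ has the form $\bigcup_v(T_v\cap\cB_{\eps_v})$ with $\eps_v\downarrow0$. If the $n_p$ increase fast enough, then Lemma \ref{lem:construct} applies and $\eps_v\ge1/v$ for large $v$. Take the scheme given by that lemma. Since $\sum_{T_v}\omega^*_k\le2/\eps_v=O(v)$, Lemma \ref{lem:lambda}(a) gives $\sum_{k\le n}\omega^*_k(\Psi_k-\lambda_k)=o(\Lambda_n)$. Consequently
\begin{equation}\label{eq:errors}
\sum_{k\le n,\ k\in\cB}(\Psi_k-\lambda_k)=o(\Lambda_n),\qquad\sum_{k\le n,\ k\in\cX}\Psi_k=o(\Lambda_n).
\end{equation}

We now extend the scheme to all positions. For large $k\notin\cB\cup\cX$, put $Z_k=\Phi(k)/L_k$ and let $m_k$ be the largest $j$ with $\varphi(j)\le Z_k/\log^2Z_k$. By (R2), $\varphi(m_k)$ is comparable to $Z_k/\log^2Z_k$, so $\log m_k\sim\lambda_k$ by (R1). Let $J_k$ be the upper half of $[1,\min\{m_k,e^{\ell_k}\}]\cap\N$. Then $\log N_k\sim\log\#J_k\sim\ell_k\to\infty$. At the finitely many remaining positions put $J_k=\{1\}$.

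Grouping the values of $L_k$ dyadically, we see that the new digits in $T_v$ add at most
\[
\sum_{L\le\#T_v}\frac{2^{v+1}}{L\log^2(2^v/L)}\le\frac{C2^v}{\log(2^v/\#T_v)}=o(2^v)
\]
to the Birkhoff sum. So we obtain a scheme with $\cN=\N$. Comparing term by term and using \eqref{eq:errors}, we get $F_n(t)\ge H_n(t,\cB,\ell)-o(\Lambda_n)$. By \eqref{eq:merged} the scheme carries $t$. Hence $\dim_HE_\varphi(\Phi)\ge s^-$. \qed

\subsection{Proof of Corollary \ref{cor:explicit}}

We use Lemma \ref{lem:profile}(a) throughout.

(I) For $\kappa=1$ we have $H_n(s,\cB_\eps,\lambda)=(1-ds)\Lambda_{n-1}-s(d-1)\lambda_n$. This is bounded below if $s(d-1)\xi<1-ds$. Conversely, if $(s,1/2)$ is admissible, then
\[
s(d-1)\lambda_k\le g_1+(1-ds)\Lambda_{k-1}\qquad(k\in\cB_{1/2}).
\]
When $\xi>0$, Lemma \ref{lem:lambda}(c) shows that $\xi$ is also the upper limit of $\lambda_k/\Lambda_{k-1}$ along $\cB_{1/2}$. Hence $s(d-1)\xi\le1-ds$, and the formula follows.

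(II) Each $\cB_\eps$ is finite. The profile which vanishes off $\cB_\eps$ shows that $s^-=1/d$. Also $\omega_k(\eps)=r_k/\eps$ for large $k$, and $\sum_{k\le n}r_k\Psi_k\sim\int_1^{\Phi(n)}\psi(y)\,dy/y$. If this is $o(n)$, then $\Theta\equiv0$ and $s^+=1$. Otherwise $\Theta\equiv\infty$ and $s^+=0$.

(III) The sequence $L_n$ is bounded, so $\lambda_n\sim\Psi_n$. For small $\eps$ the set $\cB_\eps$ is cofinite. Thus $\Theta\equiv\infty$, and every $\cB_\eps$-profile has
\[
H_n=(\kappa-ds)\Lambda_{n-1}-s(d-\kappa)\lambda_n+O(1).
\]
Admissibility passes from $\eps$ to larger values, so $s^-=\kappa/(d+(d-\kappa)\xi)$. If $E_\varphi(\Phi)$ is empty, then $\kappa=0$ and the formula still holds. \qed

\subsection{Proof of Theorem \ref{thm:families}}

(I) Put $x=\log\Phi(n)$. The integral in Corollary \ref{cor:explicit}(II) is comparable to $x^2$, $x^{1+1/b}$ and $x\log x$ respectively. It is $o(n)$ exactly under the stated conditions.

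(II-1) Choose $\alpha>c^{-c'}$ with $\log\Phi(n)\ge\alpha(\log n)^{c'}$ for large $n$. For large $j$, let $n$ be the last index with $\Phi(n)\le\varphi(j+1)/2$. Then $\Phi(n)\ge\varphi(j+1)/3$ and $\log n\le\alpha^{-1/c'}(j+1)^{c-1}$. Suppose that $\underline a$ defines a point of $E_\varphi(\Phi)$. For large $j$ its first $n$ digits are at most $j$, so
\[
\frac1{\Phi(n)}\sum_{k\le n}\varphi(a_k)\le\frac{3n\varphi(j)}{\varphi(j+1)}\le3\exp\big(\alpha^{-1/c'}(j+1)^{c-1}-cj^{c-1}\big)\longrightarrow0,
\]
because $\alpha^{-1/c'}<c$. This is a contradiction.

(II-2) Put $\tau=c\alpha^{1/c'}<1$. For large $n$, let $z_n$ be the largest value of $\varphi$ not exceeding $\Phi(n)/\log n$. If $z_n=\varphi(j)$, then
\[
\log(\varphi(j+1)/\varphi(j))\le c(j+1)^{c-1}\le(\tau+o(1))\log n.
\]
Since $r_n=n^{-1+o(1)}$, we get $\Delta_n/z_n\le n^{\tau-1+o(1)}$. Fix $n_0$ from which on $z_n$ is nondecreasing and $\Delta_n\le z_n$.

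Put $R_{n_0}=0$. For $n>n_0$, declare $n\in\cX$ if $R_{n-1}+\Delta_n\ge z_n$, and set $R_n=R_{n-1}+\Delta_n-z_n\mathbf 1_\cX(n)$. By induction $0\le R_n<z_n$. Moreover
\[
\mathbf 1_\cX(n)\le\frac{\Delta_n}{z_n}+\frac{R_{n-1}}{z_{n-1}}-\frac{R_n}{z_n},
\]
so $\#(\cX\cap[1,n])\le n^{\tau+o(1)}$. Define $\underline a$ by $\varphi(a_n)=z_n$ on $\cX$ and $a_n=1$ elsewhere. Then
\[
\sum_{k\le n}\varphi(a_k)=\Phi(n)-R_n+O(n)\sim\Phi(n),\qquad\sum_{k\le n}\log a_k\le n^{\tau+o(1)}.
\]
Corollary \ref{cor:full} completes the proof. \qed

\subsection{An example}\label{sec:example}

Let $d=2$ and $\varphi(j)=2^j$, so that $\kappa=0$ and $\psi(y)=\log\log_2y$ for large $y$. Let $\Phi(2k)=\Phi(2k+1)=\varphi(2^{2^k})$. Then \eqref{eq:nonempty} holds, $s^+=0$, and $\lambda_{2k+1}\sim\lambda_{2k}=2^k\log2$ for large $k$. With $x_k=g_{2k}/\lambda_{2k}$, the recursion \eqref{eq:rec} becomes
\[
x_{k+1}=\frac12\min\Big\{x_k+1-4s+o(1),\ \frac{1-s}s(x_k-2s)\Big\},
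\]
and admissibility requires $x_k\ge2s$.

The first entry forces $\limsup x_k\le1-4s$, and alone it would give the threshold $s=1/6$. For $s\le1/6$, the second entry has the repelling fixed point $x^*=2s(1-s)/(1-3s)>2s$, and it sends $x_k$ to $-\infty$ once $x_k<x^*$. If $x^*<1-4s$ and $g_1$ is large, then $x_k\ge x^*$ persists. So the true threshold solves $x^*=1-4s$, which gives
\[
\dim_HE_\varphi(\Phi)=\frac17.
\]

\end{document}
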